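# A short proof that $1/f$ generates $R[1/f]$ as a $D$-module in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a polynomial ring over a field of characteristic $p>0$, and let $0\ne f\in R$. Àlvarez Montaner and Lyubeznik proved that $1/f$ generates $R[1/f]$ over the ring of differential operators. We prove this using only Taylor's formula and one comparison of dimensions. The proof works directly over every field of characteristic $p$.

## 1. The theorem and its known proofs

Let $k$ be a field of characteristic $p>0$, let $R=k[x_1,\dots,x_d]$, and let $D$ be the ring of $k$-linear differential operators on $R$.

**Theorem** (Àlvarez Montaner–Lyubeznik [AL, Theorem 1.1]). *For every nonzero $f\in R$,*
$$R[1/f]=D\cdot\frac1f .$$

The earlier proofs that I know follow two routes.

**Chains of ideals.** The original proof [AL], also given in [ABL, §3], is the most elementary. It reduces to a perfect field and forms the ideal $I_e(f^{p^e-1})$, generated by the $p^e$-th roots of the coordinates of $f^{p^e-1}$ over $R^{p^e}$. It shows that these ideals form a descending chain, and that the chain stabilizes by a degree bound. Stabilization gives an operator sending $1/f$ to $1/f^p$, and this result is then iterated. Takagi and Takahashi [TT] extended the method to graded rings of finite $F$-representation type. The stabilization is also a case of a general lemma of Gabber [Ga, §13].

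**Frobenius descent and finite length.** Blickle [Bl], see also [ABL, §4], observed that if $M=D\cdot f^{-1}$ were a proper submodule, then $M\subsetneq F^*M\subsetneq F^{2*}M\subsetneq\cdots$ would be an infinite chain of $D$-submodules of $R[1/f]$. This deduction is short, but it rests on Frobenius descent and on the theorem of Bøgvad [Bo] and Lyubeznik [Ly] that $R[1/f]$ has finite length. It also covers power series rings, and Blickle, Mustață and Smith [BMS] extended it to all $F$-finite regular domains.

**What is new.** The contribution of this note is the proof in Section 3. For each power $q$ of $p$, we expand a fixed finite-dimensional space of fractions over $k(x_1^q,\dots,x_d^q)$. We choose $q$ so that the coefficients span a space of least dimension. Minimality forces all $p^e$-th powers of these coefficients into $D\cdot f^{-1}$, and the theorem follows.

The argument uses no ideals, chain of submodules, $p$-th roots, change of base field, flatness of Frobenius, Frobenius descent or finite length theorem. Section 4 compares it step by step with [AL].

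Two ingredients are borrowed. The lemma in Section 2 is standard and corresponds to [AL, Lemmas 2.1 and 3.3]; we prove it for completeness. A bound on degrees also supplies the finiteness in [AL, Lemma 3.5]. In the form used here, with a fixed denominator and numerators of bounded degree, it is familiar from proofs of Christol's theorem on automatic sequences (see [AY]).

## 2. Coordinates

The letters $q$ and $s$ denote powers of $p$, including $p^0=1$. Put
$$K=k(x_1,\dots,x_d),\qquad K_q=k(x_1^q,\dots,x_d^q).$$
For $\alpha\in\mathbb N^d$, write $|\alpha|=\sum_i\alpha_i$, and write $\alpha<q$ if $\alpha_i<q$ for all $i$. All spans and dimensions are over $k$.

The ring $D$ is generated by $R$ and the divided-power derivatives $\partial_\beta=\frac1{\beta!}\frac{\partial^{|\beta|}}{\partial x^\beta}$ [EGA, 16.11.2]. It acts on $K$, with $R[1/f]$ as a submodule. The action is given by Taylor's formula
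$$u(x+t)=\sum_{\beta}\partial_\beta(u)\,t^\beta\quad\text{in }K[[t_1,\dots,t_d]].$$

**Lemma.** *Every $u\in K$ can be written uniquely as*
$$u=\sum_{\alpha<q}x^\alpha u_\alpha,\qquad u_\alpha\in K_q,$$
*and each $u_\alpha$ lies in $D\cdot u$.*

*Proof.* For existence, write $u=g/h=gh^{q-1}/h^q$ with $g,h\in R$, and group the monomials of $gh^{q-1}$ by their exponents modulo $q$.

Modulo $(t_1^q,\dots,t_d^q)$, the substitution $x\mapsto x+t$ fixes each $x_i^q$, so it fixes every element of $K_q$. Hence any such expression for $u$ satisfies
$$\sum_{\alpha<q}(x+t)^\alpha u_\alpha=\sum_{\beta<q}\partial_\beta(u)\,t^\beta .$$
This is an equality in $K[t]$, because both sides have degree less than $q$ in each $t_i$. Substitute $t=y-x$, with new variables $y$, and compare coefficients of $y^\alpha$. This determines $u_\alpha$ as an $R$-linear combination of the $\partial_\beta(u)$ with $\beta<q$. ∎

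We call the $u_\alpha$ the *$q$-coordinates* of $u$. They depend $k$-linearly on $u$.

## 3. Proof of the theorem

Let $M=D\cdot f^{-1}$ and
$$V=\{\,g/f \;:\; g\in R,\ \deg g\le\deg f\,\}\subseteq M .$$
Let $W_q$ be the span of the $q$-coordinates of the elements of $V$. It is finite-dimensional because $V$ is, and $W_q\subseteq M$ by the Lemma.

**Choose $q$ so that $\dim W_q$ is least**, and let $w_1,\dots,w_n$ be a basis of $W_q$. Then
$$V\subseteq\operatorname{span}\{x^\alpha w_i:\ \alpha<q,\ 1\le i\le n\}.\tag{1}$$

Let $s$ be any power of $p$. An element $g/f$ of $V$ equals $gf^{s-1}/f^s$. The numerator has degree at most $s\deg f$, so each of its monomials has the form $x^\gamma(x^\beta)^s$ with $\gamma<s$ and $|\beta|\le\deg f$. Since $x^\beta/f\in V$, we get
$$
\begin{aligned}
V&\subseteq\operatorname{span}\{x^\gamma v^s:\ \gamma<s,\ v\in V\}\\
&\subseteq\operatorname{span}\{x^{\gamma+s\alpha}\,w_i^s:\ \gamma<s,\ \alpha<q,\ 1\le i\le n\}.
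\end{aligned}
$$
The second inclusion follows from (1), because taking $s$-th powers is additive.

Here $\gamma+s\alpha<sq$ and $w_i^s\in K_{sq}$, so we can read off the $sq$-coordinates:
$$W_{sq}\subseteq\operatorname{span}\{w_1^s,\dots,w_n^s\}.\tag{2}$$
By the choice of $q$ we have $\dim W_{sq}\ge n$, so (2) is an equality. Hence every $w_i^s$ lies in $M$.

Finally, $1/f\in V$, so $1/f\in\sum_iRw_i$ by (1). Taking $s$-th powers gives
$$\frac1{f^s}\in\sum_i R\,w_i^s\subseteq M .$$
This holds for every power $s$ of $p$, so $M=R[1/f]$. ∎

## 4. Comparison with the earlier elementary proof

A chain argument needs nested objects, and coordinates for different $q$ do not span nested spaces. For example, if $f=x\in k[x]$, then $W_q=\operatorname{span}\{1,x^{-q}\}$.

In [AL] and [ABL, §3], a chain with generators of bounded degree is obtained by extracting $q$-th roots of coordinates. That is why those proofs need a perfect field, rules for the resulting ideals, and a way to return from ideals to operators. The proof above needs no nesting, because it minimizes an integer.

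| Step in [AL] | In this note |
|---|---|
| Extract coordinates by differential operators (Lemmas 2.1, 3.3) | Kept, as the Lemma |
| Reduce to $1/f^p\in D\cdot f^{-1}$ and iterate | Not needed: one $q$ serves for all $s$ |
| Pass to the perfect closure and descend the operator to $k$ | Not needed |
| Define the ideals $J_n$ and $I_n$, and prove product and power rules (Lemmas 3.1, 3.2) | Not needed |
| Show that the ideals are nested, using regularity to cancel Frobenius powers (Lemma 3.4) | Not needed |
| Bound the degrees of generators and stabilize the chain (Lemma 3.5), then convert back to an operator | Replaced by (2) and the choice of $q$ |

**Effectivity.** The argument still bounds the operator needed to send $1/f$ to $1/f^p$, as the argument of [AL] implicitly does. The derivation of (2) does not use minimality, so $1\le\dim W_{pq}\le\dim W_q$ for every $q$. Also $W_1=V$ has dimension $N=\binom{d+\deg f}{d}$. Hence $\dim W_{pq}=\dim W_q$ for some $q\le p^{N-1}$.

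For this $q$ and $s=p$, inclusion (2) is an equality, so $1/f^p$ is an $R$-linear combination of elements of $W_{pq}$. By the proof of the Lemma, $1/f^p=\delta(1/f)$ for some $\delta$ in the ring generated by $R$ and the $\partial_\beta$ with $\beta<p^N$.

**Scope.** Section 3 proves the full theorem of [AL], with no restriction on $k$, $p$, $d$ or the nonzero polynomial $f$. Like the original proof, it uses degrees. It does not reprove the later extensions to power series and other rings in [ABL], [BMS] and [TT].
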